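\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\FP}{\mathbb{FP}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Real, complex and quaternionic skew fibrations]{On real, complex and quaternionic fibrations with flat fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
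We determine when complex or quaternionic $n$-space is fibered by pairwise skew affine subspaces of dimension $p$, $0<p<n$. In the complex case this happens only for $p=1$ and $n$ odd, and in the quaternionic case it never happens. The obstruction comes from Novikov's theorem on Pontryagin classes. We also show that, in all but finitely many of the possible dimensions with $p\geq2$, the space of nondegenerate real skew fibrations does not deformation retract onto the Hurwitz-Radon examples.
\end{abstract}

\maketitle

\section{Introduction}

The twistor fibration
$$
\CP^1\to\CP^{2m+1}\to\HP^m
$$
partitions a complex projective space into projective lines. After a hyperplane is removed, it becomes a fibration of $\C^{2m+1}$ by lines that are \textit{pairwise skew}: no two of them meet or have a direction in common. This is the complex counterpart of the fibration of $\R^{2m+1}$ obtained from the Hopf circles by central projection.

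Let $\F$ be $\R$, $\C$ or $\bbH$, and let $n=p+q$ with $p,q\geq1$. A \textit{$(p,n)$-fibration} over $\F$ is a partition of $\F^n$ into pairwise skew affine subspaces of dimension $p$, such that the subspace through a point depends continuously on the point. Ovsienko and Tabachnikov \cite{OT1} proved that a real $(p,n)$-fibration exists if and only if $p\leq\rho(q)-1$, where $\rho$ is the Hurwitz-Radon function.

Over $\C$ and $\bbH$, Harrison \cite{H1} constructed the complex $(1,2m+1)$-fibrations and found a necessary condition: the unit sphere of $\F^q$ must carry $p$ independent sections of its $\F$-tangent bundle. For each $p$, this leaves infinitely many values of $n$ undecided, beginning with planes in $\C^{26}$ and lines in $\bbH^{25}$. The existence problem is left open in \cite{H1} and, for $\C$, again in \cite{OT2}. We solve it in all dimensions. Put
$$
\rho_\R(q)=\rho(q),\qquad
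\rho_\C(q)=\begin{cases}2,&q\text{ even},\\1,&q\text{ odd},\end{cases}
\qquad \rho_\bbH(q)=1 .
$$

\begin{thm}\label{Main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] There is a $(p,n)$-fibration over $\F$.
\item[(b)] There is a $\sigma$-compact family of pairwise skew $p$-dimensional affine subspaces of $\F^n$ whose union is not meagre.
\item[(c)] There is a continuous fibration of $\F^n$ by $p$-dimensional affine subspaces in which one fiber is skew to all other fibers close to it.
\item[(d)] $p\leq\rho_\F(n-p)-1$.
\end{enumerate}
In particular, a complex $(p,n)$-fibration exists if and only if $p=1$ and $n$ is odd, and there are no quaternionic ones.
\end{thm}

In (b), the family is a subset of the affine Grassmannian. This condition includes the local problem of \cite{OT1}, in which the skew subspaces only have to fiber a small ball. For $\F=\R$ the theorem is a mild strengthening of \cite{OT1}, proved in the same way. For $\C$ and $\bbH$ the vector field method cannot give the answer, see Proposition \ref{Sharp}. We use the topological invariance of rational Pontryagin classes instead.

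Once existence is settled, one asks for a classification. Gluck and Warner \cite{GW} retracted the space of great circle fibrations of $S^3$ onto the Hopf fibrations. Harrison did the same for real $(1,3)$-fibrations \cite{H1} and raised the question in higher dimensions \cite{H2}. For general $(p,n)$, the natural models are the \textit{Hurwitz-Radon fibrations}, which exist whenever any real $(p,n)$-fibration does. We show that they almost never suffice.

Let $a_p$ be the least $q$ with $\rho(q)>p$, so that over $\R$ condition (d) says that $a_p$ divides $q$. Let $\cN$ be the space of smooth nondegenerate real $(p,n)$-fibrations having $\R^p\times0$ as a fiber, and let $\cH\subset\cN$ consist of the Hurwitz-Radon fibrations. Precise definitions are in the next section.

\begin{thm}\label{Exotic}
There is a constant $p_0$ with the following property. Let $p\geq2$ and $q=ka_p$, where $k\geq2$ or $p\geq p_0$. Then:

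(i) the inclusion $\cH\subset\cN$ is not a homotopy equivalence;

(ii) if $p\equiv3\pmod4$, some fibration in $\cN$ cannot be deformed to a Hurwitz-Radon fibration, even through $(p,n)$-fibrations that are merely continuous.
\end{thm}

The first instance of (ii) is a fibration $\R^3\to\R^{11}\to\R^8$. We do not compute $p_0$, and the finitely many remaining pairs with $p\geq2$, among them $(7,15)$, are not treated here.

We mention two neighboring subjects. Under smoothness and nondegeneracy assumptions, restrictions like (d) belong to the theory of totally geodesic foliations, see \cite{Fer}, \cite{Rov}, and \cite{Esc} for Riemannian foliations of projective spaces. There one can differentiate the fibration along a fiber, which is not possible in Theorem \ref{Main}. Also, the vector bundle used in our proof appears in the work of Kassel, Morita and Tholozan \cite{KMT} on compact quotients. They study its fiber-homotopy triviality and relate it to smooth local fibrations by projective subspaces.

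\section{Hurwitz-Radon families and their invariants}

If $q$ is an odd multiple of $2^{4c+b}$, $0\leq b\leq3$, then $\rho(q)=8c+2^b$. Consequently
$$
a_p\geq2^{(p-1)/2},\qquad\text{and}\qquad a_p=a_{p+1}\ \text{ for }p\equiv2\pmod4 .
$$
By Adams' theorem \cite{Ada}, the sphere $S^{q-1}$ has at most $\rho(q)-1$ everywhere independent vector fields.

\subsection{Linear fibrations}\label{Lin}

We regard $\F^n$ as a right vector space with coordinates $(\xi,\eta)\in\F^p\times\F^q$. We write $x=(x_0,\xi)\in\F^{p+1}$ and $r=p+1$. If $\eta=0$ is a fiber of a continuous fibration, then the fibers near it are graphs
\begin{equation}\label{Graph}
F_y=\{\eta=y+B(y)\xi\},\qquad B(0)=0,
\end{equation}
where the matrix $B(y)$ is continuous in $y$. As in \cite{OT1}, we pass to the homogeneous expression
\begin{equation}\label{Phi}
\Phi(x,y)=yx_0+B(y)\xi .
\end{equation}
The subspaces $F_y$ and $F_{y'}$ are disjoint if and only if $\Phi(x,y)\neq\Phi(x,y')$ whenever $x_0\neq0$. They are skew if and only if this holds for all $x\neq0$.

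Now let $\F=\R$. A linear family $A(x)=x_0A_0+\dots+x_pA_p$ of $q\times q$ matrices has \textit{property P} \cite{ALP} if $A(x)$ is invertible for all $x\neq0$. In that case $\Phi(x,y)=A_0^{-1}A(x)y$ defines a $(p,n)$-fibration, which we call \textit{linear}. If $A(x)^tA(x)=|x|^2$, we speak of a \textit{Hurwitz-Radon} family and fibration. Such families exist exactly when $a_p$ divides $q$.

Following \cite{H2}, a smooth $(p,n)$-fibration is \textit{nondegenerate} if, at every fiber, the family $\partial_y\Phi(x,0)$ has property P. Linear fibrations are nondegenerate. We identify a fibration with the map that sends a point to the direction of its fiber. A deformation is a homotopy of such maps, and $\cN$ carries the topology of $C^\infty$ convergence on compact sets.

\subsection{Topological invariance}\label{TopInv}

We use three classical results.

\textit{Novikov's theorem} \cite{Nov}, \cite{KS}: a homeomorphism of smooth manifolds, compact or not, preserves rational Pontryagin classes. In particular, the map $\pi_p(O)\to\pi_p(\Top)$ is injective for $p\equiv3\pmod4$. Here $\Top$ is the stable version of the group $\Top(q)$ of homeomorphisms of $(\R^q,0)$.

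\textit{Siebenmann's theorem} \cite{Sie}: let $f$ be a proper surjection between manifolds without boundary of the same dimension, at least $5$. If each point preimage is \textit{cell-like}, that is, contractible in each of its neighborhoods, then $f$ is a limit of homeomorphisms and is homotopic to one.

\textit{Kister's theorem} \cite{Kis}: the inclusion of $\Top(q)$ in the space of embeddings $(\R^q,0)\to(\R^q,0)$ is a weak homotopy equivalence.

\subsection{The degree}\label{Deg}

This subsection is needed only for Theorem \ref{Exotic}. Let $r\geq3$. We call a square matrix \textit{admissible} if it is of the following type.
$$
\setlength{\extrarowheight}{3pt}
\begin{array}{c||c|c|c|c}
r\bmod4&0&1&2&3\\ \hline
\text{type}&\text{real}&\text{real symmetric}&\text{complex}&\text{real skew-symmetric}
\end{array}
$$
For odd $r$ we write the condition as $F^t=\sigma F$, with $\sigma=\pm1$. A complex matrix will also be viewed as a real matrix of twice the size.

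Let $F$ be a continuous map from $S^{r-1}$ to invertible $N\times N$ matrices. If $r$ is even, $\deg F$ is its class in the stable group $\pi_{r-1}(GL(\C))=\Z$. If $r$ is odd and $F$ is Hermitian, extend $F$ to a Hermitian map on the ball, and let $\deg F$ be the class of $F(x)+it$ on $S^r\subset\R^r\times\R$. If $r$ is odd and $F$ is real skew-symmetric, put $\deg F=\deg(iF)$. Thus the degree is defined for all admissible maps that are invertible on the sphere.

The degree is homotopy invariant, additive under direct sums, and unchanged by constant unitary conjugation. It vanishes if $F$ extends to an invertible admissible map on the ball. For $\varphi:S^{r-1}\to S^{r-1}$,
\begin{equation}\label{Rules}
\deg(F\circ\varphi)=\deg\varphi\,\deg F,\qquad \deg(-F)=(-1)^r\deg F .
\end{equation}
Suppose that $Q$ is an invertible diagonal block of an admissible map. The map is invertible exactly when the Schur complement $F-XQ^{-1}Y$ is, and then
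\begin{equation}\label{Schur}
\deg\begin{pmatrix}F&X\\Y&Q\end{pmatrix}=\deg(F-XQ^{-1}Y)+\deg Q .
\end{equation}
Indeed, for $0\leq s\leq1$, replace $F,X,Y$ by $F-(1-s^2)XQ^{-1}Y$, $sX$, $sY$. This preserves admissibility and the Schur complement.

Finally, let $F$ be an admissible Hurwitz-Radon family of size $N$. It makes $\C^N$ a Clifford module, with generators $F_0^{-1}F_1,\dots,F_0^{-1}F_p$ if $r$ is even and $F_0,\dots,F_p$ if $r$ is odd. There are two irreducible modules, distinguished by the scalar by which the product of the generators acts. Both have dimension $2^{\lfloor p/2\rfloor}$, and their degrees are $1$ and $-1$, see \cite{ABS}. Hence
\begin{equation}\label{Bound}
|\deg F|\leq N/2^{\lfloor p/2\rfloor},
\end{equation}
with equality if the product of the generators is a scalar.

\section{Examples and corollaries}

\subsection{Small dimensions}

The table shows the least possible $n$ for a given $p$.
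$$
\setlength{\extrarowheight}{3pt}
\begin{array}{l||c|c|c|c}
p&1&2&3&4\\ \hline\hline
\text{over }\R&3&6&7&12\\
\text{over }\C,\text{ lower bound of \cite{H1}}&3&26&27&2884\\
\text{over }\C,\text{ by Theorem \ref{Main}}&3&\text{none}&\text{none}&\text{none}
\end{array}
$$
Disjoint projective subspaces are skew in an affine chart. So (b) also shows that, for $0<p<n$, no nonempty open subset of $\HP^n$ is continuously fibered by projective $p$-planes. In $\CP^n$ this is possible only for $p=1$ and $n$ odd.

\subsection{Forced parallelism}

The proof of Theorem \ref{Main} says something about every fibration with flat fibers.

\begin{prop}\label{Parallel}
Consider any continuous fibration of $\F^n$ by affine subspaces of codimension $q$. Let $F$ be a fiber, and let $V$ be a linear subspace of dimension $\rho_\F(q)$ parallel to $F$. Then, arbitrarily close to $F$, there are other fibers parallel to some nonzero vector of $V$.
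\end{prop}

Over $\bbH$, for example, every line in every fiber is parallel to other fibers arbitrarily close by.

\subsection{The role of the hypotheses}

Condition (b) relaxes the global nature of the fibration, and condition (c) relaxes skewness. Over $\C$ and $\bbH$, one cannot relax both at once.

\begin{prop}\label{Sharp}
(i) The following are equivalent. Some ball in $\F^n$ is continuously fibered by its intersections with $p$-dimensional affine subspaces, one of which is skew to all the others. The unit sphere of $\F^q$ carries $p$ independent sections of its $\F$-tangent bundle.

(ii) For every $n\geq2p+1$, the space $\F^n$ has a partition into pairwise skew $p$-dimensional affine subspaces, if no regularity is required.
\end{prop}

Part (i) shows that Harrison's condition is all that can be learned by comparing one fiber with its neighbors. By \cite{AW} and \cite{SS}, it holds for $q=24$, with $p=2$ over $\C$ and $p=1$ over $\bbH$. Part (ii) shows that $\sigma$-compactness cannot be omitted from (b).

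\subsection{Families of large degree}

Theorem \ref{Exotic} rests on the failure of the bound \eqref{Bound} for families with property P.

\begin{prop}\label{Large}
Under the hypotheses of Theorem \ref{Exotic}, there is an admissible linear family with property P, of real size $q$, that violates \eqref{Bound}.
\end{prop}

The simplest examples have $p=3$ and $q=4k$. Let
$$
S:\operatorname{Im}\bbH=\mathfrak{sp}(1)\to\mathfrak{sp}(k)
$$
be the irreducible representation of complex dimension $2k$. For a unit vector $u$, the eigenvalues of $S(u)$ are $\pm i,\pm3i,\dots,\pm(2k-1)i$. Hence $x_0+S(u)$, acting on $\bbH^k=\R^{4k}$, has property P. Its degree is $k$ times the largest value allowed by \eqref{Bound}. The Chern numbers behind this computation are familiar from the theory of Berry's phase \cite{Ber}.

Nothing of this kind occurs for $p=1$. The stretchings $(\xi,\eta)\mapsto(\xi,\eta/t)$, $t\to0$, retract $\cN$ onto the linear fibrations. For $p=1$ these are given by matrices without real eigenvalues, and such matrices deformation retract onto the orthogonal complex structures \cite{CGN}.

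\section{Proofs}

\subsection{Proof of Theorem \ref{Main}}

We begin with a statement about vector bundles.

\begin{lem}\label{Pont}
Let $E$ be a smooth real vector bundle of rank $N$ over a closed manifold $X$, with $\dim X+N\geq5$. Let $D\subset\R^N$ be a closed ball centered at $0$, and let $\Psi:X\times D\to E$ be a continuous map over $X$. Suppose that the maps $\Psi_\ell:D\to E_\ell$ satisfy $\Psi_\ell^{-1}(0)=\{0\}$ for all $\ell\in X$, and are injective for a dense set of $\ell$. Then $p_1(E)=0$ in $H^4(X;\mathbb Q)$.
\end{lem}

\begin{proof}
Choose a metric on $E$, and $\e>0$ such that $|\Psi|>2\e$ on $X\times\partial D$. Let $W\subset E$ be the open disc bundle of radius $\e$, and let $U=\Psi^{-1}(W)$. Then $U$ is an open subset of $X\times\operatorname{int}D$ containing $X\times0$, and $\Psi:U\to W$ is proper.

We check that the preimage of each $w\in W$ is nonempty and cell-like. Let $w\in E_\ell$, and trivialize $E$ isometrically near $\ell$. Then $f=\Psi_\ell$ is a uniform limit of injective maps $f_j:D\to\R^N$ with $f_j(0)=0$ and $|f_j|>2\e$ on $\partial D$. By invariance of domain, $f_j(D)$ meets the closed ball of radius $2\e$ in a relatively open and closed set. It therefore contains that ball. In particular $w\in f_j(D)$ for all $j$, and so $w\in f(D)$.

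Let $K_\delta$ be the closed ball of radius $\delta<\e$ about $w$. If $|f_j-f|<\delta$ on $D$, then
$$
f^{-1}(w)\subset f_j^{-1}(K_\delta)\subset f^{-1}(K_{2\delta}),
$$
and the middle set is homeomorphic to a ball. For small $\delta$, the last set lies in any prescribed neighborhood of $f^{-1}(w)$. Thus $f^{-1}(w)$ is cell-like.

By Siebenmann's theorem, $\Psi:U\to W$ is homotopic to a homeomorphism. By Novikov's theorem, $\Psi^*p_1(TW)=p_1(TU)$ rationally. Since $\Psi$ maps $X\times0$ identically to the zero section, restriction to $X\times0$ gives $p_1(TX)+p_1(E)=p_1(TX)$.
\end{proof}

If all the maps $\Psi_\ell$ are injective, then $\Psi:U\to W$ is itself a homeomorphism and Siebenmann's theorem is not needed. This is the situation for (a) and (b).

\begin{lem}\label{Key}
Let $B$ be continuous on a closed ball $D\subset\F^q$ centered at $0$. Suppose that the subspaces \eqref{Graph} are pairwise disjoint, and that $F_0$ is skew to all the others. Then $p\leq\rho_\F(q)-1$.
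\end{lem}

\begin{proof}
In terms of \eqref{Phi}, the hypotheses say:
\begin{enumerate}
\item[($\alpha$)] $\Phi(x,y)\neq0$ if $x\neq0$ and $y\neq0$;
\item[($\beta$)] $y\mapsto\Phi(x,y)$ is injective if $x_0\neq0$.
\end{enumerate}
By ($\alpha$), for $y\neq0$, the vector $y$ and the columns of $B(y)$ are independent over $\F$. In particular $q>p$.

We first recall the argument of \cite{OT1} and \cite{H1}. Over $\R$, the columns of $B(y)$ project to $p$ independent tangent fields on $\partial D$, and Adams' theorem gives the result. Over $\C$, let $b(y)$ be the first column. Then $iy$, $b(y)$ and $ib(y)$ project to three independent fields on $\partial D=S^{2q-1}$. So $\rho(2q)\geq4$, and $q$ is even.

It remains to exclude $p\geq2$ over $\C$ and $p\geq1$ over $\bbH$. Let $L$ be the tautological line bundle over $X=\FP^p$, and let $E=\operatorname{Hom}_\F(L,\F^q)$. The map $\Phi(x,y)$ is $\F$-linear in $x$, so we may define
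$$
\Psi:X\times D\to E,\qquad\Psi(\ell,y)=\Phi(\,\cdot\,,y)|_\ell .
$$
The rank of $E$ equals the real dimension of $D$. By ($\alpha$), $\Psi_\ell^{-1}(0)=\{0\}$ for all $\ell$. By ($\beta$), $\Psi_\ell$ is injective for all $\ell$ outside the hyperplane $x_0=0$. Lemma \ref{Pont} gives $p_1(E)=0$.

On the other hand, $E$ is isomorphic as a real bundle to the sum of $q$ copies of $L$. Over $\C$ this gives $p_1(E)=q\,c_1(L)^2$, which is nonzero for $p\geq2$. Over $\bbH$ it gives $p_1(E)=-2q\,c_2(L)$, which is nonzero because $c_2(L)$ generates $H^4(\HP^p;\Z)$. This is a contradiction.
\end{proof}

We can now prove the theorem. Clearly (a) implies (b) and (c).

If (c) holds, choose coordinates in which the distinguished fiber is $\eta=0$. The fibers through the points $(0,y)$, with $y$ small, satisfy the hypotheses of Lemma \ref{Key}. This gives (d).

Suppose that (b) holds. The union of a compact family is closed, so some compact subfamily $K$ covers a ball. The map that sends a point of this ball to the member of $K$ containing it has a closed graph and a compact target. Hence it is continuous. Choose coordinates with the origin at the center of the ball, in which the member through the origin is $\eta=0$. Lemma \ref{Key} again gives (d).

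Finally, the examples showing that (d) implies (a) are the known ones \cite{OT1}, \cite{H1}. Over $\R$, take a Hurwitz-Radon fibration. Over $\C$, with $p=1$ and $q$ even, identify $\C^q$ with $\bbH^{q/2}$, where $\C$ acts on the left, and put $B(y)=jy$. Then $y\mapsto\Phi(x,y)=(x_0+\xi j)y$ is bijective for all $x\neq0$, and its inverse depends continuously on $x$. So the lines $F_y$ form a $(1,n)$-fibration. Over $\bbH$, (d) never holds. \qed

\subsection{Proof of Proposition \ref{Parallel}}

Write the fibers near $F=F_0$ as in \eqref{Graph}, and restrict $\xi$ to $V$. We obtain pairwise disjoint subspaces of dimension $\rho_\F(q)$ in $V\times\F^q$. If the conclusion failed, the one through the origin would be skew to all nearby ones, contrary to Lemma \ref{Key}. \qed

\subsection{Proof of Proposition \ref{Sharp}}

Part (i). Given such a fibered ball, ($\alpha$) holds near the distinguished fiber. The columns of $B(y)$, projected to the $\F$-orthogonal complement of $y$, are the required sections.

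Conversely, take smooth sections as the columns of $B(y)$ on the unit sphere, and extend $B$ by $B(ty)=tB(y)$ for $t\geq0$. Then ($\alpha$) holds and $B$ is Lipschitz. By the contraction principle, for all small $\xi$ the equation $\eta=y+B(y)\xi$ has a unique solution $y$, which is continuous in $(\xi,\eta)$.

Part (ii). Well-order $\F^n$ so that every point has fewer than continuum many predecessors. At each point $z$ not yet covered, we add a subspace through $z$ that is skew to all those already chosen. Since $n\geq2p+1$, the $p$-tuples of vectors that fail to span a suitable direction for one earlier subspace form a proper real algebraic subset of $(\F^n)^p$. Fewer than continuum many such subsets cannot cover a real vector space, so the choice is always possible. \qed

\subsection{Proof of Proposition \ref{Large} for $k\geq2$}\label{Spin}

Put $m=p+1$ if $r\equiv3\pmod4$, and $m=p$ otherwise. Then $m\geq3$, and $W=\R^{a_p}$ carries $m$ anticommuting orthogonal complex structures $J_1,\dots,J_m$. Write $J(w)=\sum w_lJ_l$ and $\Omega=J_1\cdots J_m$. We define an admissible Hurwitz-Radon family $C$ on $W$.
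\begin{itemize}
\item If $r\equiv0$, put $C=x_0+J(\xi)$. Here $\Omega$ is a central involution, so $\Omega=\pm1$ by the minimality of $a_p$.
\item If $r\equiv1$, put $C=\Omega(x_0+J(\xi))$. Here $\Omega$ is a symmetric involution that anticommutes with each $J_l$.
\item If $r\equiv2$, put $C=x_0+J(\xi)$. Here $\Omega$ commutes with each $J_l$, and we use it as the complex structure of $W$.
\item If $r\equiv3$, put $C=J(x)$. Again $\Omega=\pm1$.
\end{itemize}
In each case the product of the generators is a scalar. Hence the right side of \eqref{Bound}, for real size $ka_p$, equals $k|\deg C|$.

Let $\omega=-J_1J_2J_3$. This is a symmetric involution that commutes with $J_1,J_2,J_3$ and anticommutes with the other $J_l$. The skew-symmetric operators $\omega J_1,\omega J_2,\omega J_3$ satisfy the relations of the imaginary quaternion units. They commute with $\omega$, with $\Omega$, and with $J_l$ for $l>3$. In this way $\bbH$ acts on $W$, and a matrix $T\in\mathfrak{sp}(k)$ acts on $W^k$ as a skew-symmetric operator.

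Write $w=(u,v)\in\operatorname{Im}\bbH\times\R^{m-3}$, so that $J(w)=\omega u+J(0,v)$. Let $\omega$, $\Omega$ and the $J_l$ act diagonally on $W^k$. The operator $\omega T+J(0,v)$ is skew-symmetric, and
$$
\bigl(\omega T+J(0,v)\bigr)^2=T^2-|v|^2 .
$$
Let $T(u)\in\mathfrak{sp}(k)$ be continuous, positively homogeneous of degree one, and invertible for $u\neq0$. Replace $J(w)$ by $\omega T(u)+J(0,v)$ in the definition of $C$. By the last formula, the resulting map $A_T$ on $W^k$ is invertible for $x\neq0$. It is admissible, and its degree depends only on the homotopy class of $T$ on $S^2$.

The invertible elements of $\mathfrak{sp}(k)$ deformation retract, by polar decomposition, onto $Sp(k)/U(k)$. This space is simply connected and has $\pi_2=\Z$. The class of a map from $S^2$ is the Chern number of the sum of the eigenspaces in $\bbH^k=\C^{2k}$ whose eigenvalues lie in the upper half-plane. We normalize the sign so that $T(u)=u$, with $k=1$, has class $1$.

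Take $T=S$. The eigenline of $S(u)$ with eigenvalue $ji$ is the homogeneous line bundle of weight $j$ on $S^2$. So the class of $S$ is
$$
1+3+\dots+(2k-1)=k^2 .
$$
Therefore $S$ is homotopic to the scalar matrix $\operatorname{diag}(g(u),\dots,g(u))$, where $g:S^2\to S^2$ has degree $k$. For this scalar matrix, $A_T$ is a sum of $k$ copies of $C\circ\varphi$, where $\varphi$ is an iterated suspension of $g$. By \eqref{Rules},
$$
\deg A_S=k^2\deg C .
$$
The family $A_S$ is linear, and $k^2>k$. \qed

\subsection{Proof of Proposition \ref{Large} for $k=1$}

We keep the family $C=\sum x_iC_i$ of Section \ref{Spin}. Its size $N$ is $a_p$ or $a_p/2$, so $N\geq2^{(r-4)/2}$. We shall raise its degree by a perturbation of small rank. The first step is to find a much smaller family of nonzero degree, allowing a constant term.

\begin{lem}\label{Small}
There is a constant $c$ such that, for every $r\geq3$, there is an admissible family $H(x)=H_0+H_1(x)$ of size $M\leq c\,r^c\,2^{3r/8}$ with the following properties: $H_0$ is constant and invertible, $H_1$ is linear, $H$ is invertible on $S^{r-1}$, and $\deg H\neq0$.
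\end{lem}

\begin{proof}
The group $\pi_7(GL_4(\C))=\Z$ is stable. Compose a generator with the map $S^7\to\RP^7\to S^7$ of degree $2$. Approximate the result by an even polynomial, and homogenize using powers of the squared norm. This gives a fixed polynomial $4\times4$ matrix $f$ on $\R^8$, invertible away from $0$, with $\deg f\neq0$.

Let $P$ be a complex polynomial matrix on $\R^s$, invertible away from $0$, and Hermitian if $s$ is odd. On $\R^s\times\R^8$, put
$$
P'=\begin{pmatrix}P\otimes1&1\otimes f^*\\1\otimes f&-P^*\otimes1\end{pmatrix}.
$$
The matrix $P'^*P'$ is block diagonal and positive definite away from $0$, and $P'$ is Hermitian if $P$ is. For even $s$, this is the usual formula for the product in $K$-theory with compact supports, up to sign. So $\deg P'=\pm\deg P\deg f$ by Bott periodicity. The same holds for odd $s$, since $(P+it)'=P'+it$.

Start from an irreducible complex Clifford family in $s$ variables, with $2\leq s\leq9$ and $s\equiv r\pmod8$, and iterate. Each step adds eight variables and multiplies the size by eight. We obtain $P$ on $\R^r$, of size $O(2^{3r/8})$, with $\deg P\neq0$. Its entries are polynomials of degree at most $d$, where $d$ does not depend on $r$.

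If $r\equiv2\pmod4$, then $P$ is admissible. Otherwise, replace $P$ by its underlying real matrix if $r\equiv0,1$, and by that of $-iP$ if $r\equiv3$. The new matrix is admissible. Its degree is that of $P\oplus\bar P$ if $r\equiv0,1$, and that of $P\oplus(-\bar P)$ if $r\equiv3$. Conjugation acts on $\pi_{2j-1}(GL(\C))$ by $(-1)^j$, whence $\deg\bar P=(-1)^{\lfloor r/2\rfloor}\deg P$. So the degree is doubled in each case, and we may assume that $P$ is admissible.

Next we linearize, in the spirit of \cite{AB}. A monomial $x_{i_1}\cdots x_{i_e}$ is the upper right entry of the inverse of the bidiagonal matrix with $1$ on the diagonal and $-x_{i_1},\dots,-x_{i_e}$ above it. Tensor these matrices with the identity, and take the direct sum over the at most $(r+1)^d$ monomials. We get
$$
P(x)=XR(x)^{-1}Y,
$$
where $X$ and $Y$ are constant, and $R$ is affine in $x$, invertible for all $x$, and of size $O((r+1)^d2^{3r/8})$. For even and odd $r$, respectively, put
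$$
H=\begin{pmatrix}0&X\\Y&R\end{pmatrix},\qquad
H=\begin{pmatrix}0&X&\sigma Y^t\\\sigma X^t&0&\sigma R^t\\Y&R&0\end{pmatrix}.
$$
These matrices are admissible. The block obtained by deleting the first block row and column is invertible for all $x$, so it has degree $0$. Its Schur complement is $-P$ in the first case and $-2P$ in the second. By \eqref{Schur}, $\deg H\neq0$. A small admissible perturbation makes $H_0$ invertible; in the skew-symmetric case the size is even, because $H(x)$ is invertible on the sphere.
\end{proof}

Since $3/8<1/2$, there is $p_0\geq3$ such that $N>6r^2M$ for all $p\geq p_0$. We assume this inequality from now on.

\begin{lem}\label{Compress}
For every admissible linear family $H_1$ of size $M$, there are constant matrices $U$ and $V$, of sizes $N\times M$ and $M\times N$, such that
$$
VC(x)^{-1}U=H_1(x)\qquad\text{for }|x|=1 .
$$
They are real unless $r\equiv2\pmod4$, and $V=\sigma U^t$ if $r$ is odd.
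\end{lem}

\begin{proof}
On the sphere, $C(x)^{-1}=\sum x_iC_i^*$.

Let $r$ be even, and work over $\R$ or $\C$ according to the type. It suffices to find columns $u_1,\dots,u_M$ of $U$ such that the $rM$ vectors $C_i^*u_j$ are independent, since $V$ can be prescribed on them at will.

Every combination $T=\sum\lambda_iC_i^*$ with $\lambda\neq0$ has rank at least $N/r$. Indeed, scale so that the coefficient $\lambda_l$ of largest modulus is $1$. Then $\|T\|\leq r$. For $i\neq l$, the matrix $C_lC_i^*$ anticommutes with one of $J_1,\dots,J_m$, and so has trace zero. Hence $\operatorname{tr}(C_lT)=N$, which gives the bound on the rank.

Now choose the $u_j$ successively. A vector $u$ is forbidden if some such $T$ maps it into the span of the vectors $C_i^*u_l$ already obtained. The forbidden vectors form a set of dimension at most
$$
(N-N/r)+r(M-1)+(r-1)<N,
$$
so the choice is possible.

Let $r$ be odd. We must solve $U^tC(x)U=H_1(x)$. We first find $U_0$ with $U_0^tC_iU_0=0$ for all $i$, whose columns $u_j$ give $rM$ independent vectors $C_iu_j$. Given the earlier columns $u_l$, let $Z$ be the orthogonal complement of all the vectors $C_iu_l$ and $C_iC_{i'}u_l$. Its codimension is at most $2r^2M$. We need a nonzero $u_j\in Z$ with $u_j^tC_iu_j=0$ for all $i$.

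If $\sigma=-1$, any nonzero vector of $Z$ will do. If $\sigma=1$, the $C_i$ are anticommuting symmetric involutions, and $C_1,\dots,C_p$ exchange the eigenspaces $E_\pm$ of $C_0$. These have dimension $N/2>2r^2M+r$. Choose a unit vector $v_+\in Z\cap E_+$, then a unit vector $v_-\in Z\cap E_-$ orthogonal to all $C_iv_+$, and put $u_j=v_++v_-$. In both cases, the vectors $C_iu_j$ are nonzero and pairwise orthogonal.

Consider the map $U\mapsto(U^tC_iU)_i$, with values in $r$-tuples of admissible matrices. Its differential at $U_0$ sends $\dot U$ to $(G_i+\sigma G_i^t)_i$, where $G_i=\dot U^tC_iU_0$. The $G_i$ can be prescribed arbitrarily, so the differential is onto. The image of the map therefore contains a neighborhood of $0$. Since the map is homogeneous, it is surjective.
\end{proof}

Take $H$ from Lemma \ref{Small}, and $U,V$ from Lemma \ref{Compress}. Consider the admissible families
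$$
A=C-UH_0^{-1}H_1H_0^{-1}V,\qquad
G=\begin{pmatrix}C&U&0\\V&0&H_0\\0&H_0&-H_1\end{pmatrix}.
$$
The family $A$ is linear in $x$. The lower right $2\times2$ block of $G$ is invertible for all $x$, and its Schur complement is $A$. On the sphere, the Schur complement of the block $C$ is
$$
\begin{pmatrix}-H_1&H_0\\H_0&-H_1\end{pmatrix},
$$
which is conjugate by a constant rotation to $H(-x)\oplus(-H(x))$. Hence $G$ and $A$ are invertible on the sphere, and $A$ has property P. By \eqref{Rules} and \eqref{Schur},
$$
\deg A=\deg G=\deg C+2(-1)^r\deg H .
$$
Composing $H$ with a reflection at the outset if necessary, we may assume that the two terms have the same sign. Then $|\deg A|>|\deg C|$. \qed

\subsection{Proof of Theorem \ref{Exotic}}

Let $A$ be the family given by Proposition \ref{Large}.

Part (i). We use homology with coefficients in $\Z/2$. Suppose that $H_*(\cN,\cH)=0$. Let $\cL\subset\cN$ be the space of linear fibrations. The assignment $\Phi\mapsto\partial_y\Phi(x,0)$ is a retraction of $\cN$ onto $\cL$, so $H_*(\cL,\cH)=0$.

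Let $\cP$ be the space of all real linear families of size $q$ with property P, and let $\cC\subset\cP$ consist of the Hurwitz-Radon families. Splitting off the first coefficient gives
$$
\cP=GL_q(\R)\times\cL,\qquad\cC=O(q)\times\cH .
$$
Therefore $H_*(\cP,\cC)=0$.

The admissible families are the fixed points of a linear involution $\tau$ that preserves $\cP$ and $\cC$. For $r\equiv0,1,2,3\pmod4$, it sends $F$ to $F$, $F^t$, $\Omega F\Omega^{-1}$ and $-F^t$, respectively. The space $\cP$ is open in a vector space, and $\cC$ is a compact submanifold, being a finite union of orbits of $O(q)\times O(q)$. So the pair has an equivariant triangulation, and Smith theory \cite[Chapter III]{Bre} gives $H_*(\cP^\tau,\cC^\tau)=0$.

In particular, every component of $\cP^\tau$ meets $\cC^\tau$. But the degree is constant on the component of $A$, and there it violates \eqref{Bound}. This is a contradiction.

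Part (ii). Here $r\equiv0\pmod4$, so all real matrices are admissible. We may assume that $A_0=1$, since multiplication by a constant matrix does not change the degree. Suppose that the fibration of $A$ can be deformed to that of a Hurwitz-Radon family $A'$, with $A'_0=1$.

Apply a path of orthogonal transformations, starting at the identity, so that $\R^p\times0$ stays a fiber throughout. The path ends in $O(p)\times O(q)$, which preserves $\cH$, so the final fibration is still of Hurwitz-Radon type. By compactness, the maps $\Phi_t(x,y)$ of the deformation are defined and jointly continuous for $y$ in one open ball about $0$.

For $x\in S^p$, skewness means that $\Phi_t(x,\cdot)$ is an embedding of this ball in $\R^q$. It fixes $0$, and it is the inclusion for $x=(1,0,\dots,0)$. By Kister's theorem, $A$ and $A'$ define the same element of $\pi_p(\Top)$. By Novikov's theorem, they define the same element of $\pi_p(O)$. Hence $\deg A=\deg A'$, contrary to \eqref{Bound}. \qed

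\end{document}
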